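# High-order guaranteed lower eigenvalue bounds from standard mixed methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallistl showed that mixed methods give the lower eigenvalue bound $\lambda_{J,h}/(1+\delta^2\lambda_{J,h})$, which is of second order whatever the polynomial degree. We replace it by a parameter-free post-processing of the same discrete problem. The new bound is unconditional, never worse for the same $\delta$, and optimal for the data it uses. With potentials of degree $k$ it has order $2k+2$ for Raviart–Thomas elements and order $2k+4$ for Brezzi–Douglas–Marini and Hu–Zhang elements. It also converges under $p$-refinement. A new Korn–Poincaré inequality on simplices makes it fully explicit for elasticity in every dimension.

## 1. Known results and what is new

There are three main approaches to guaranteed lower bounds.

**Post-processing.** Gallistl [G] proved, for general mixed methods,
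$$\frac{\lambda_{J,h}}{1+\delta^2\lambda_{J,h}}\le\lambda_J, \tag{1}$$
with $\delta=h/\pi$ for the Laplacian. Bounds of this form go back to [LO, CG, L1] and were extended to spectral methods in [L2]. Their accuracy is limited by $\delta^2$, and [G] calls the approach intrinsically low-order. The explicit elasticity constants in [G] cover two dimensions only. Superconvergent post-processings of mixed eigenvalues exist (see [Le]), but carry no one-sided guarantee.

**Specially stabilised schemes** [CZZ, CEP, CGT, CP, CS, T]. The most general high-order result is Tran's bound $\min\{1,(\alpha+\beta\lambda_{J,h})^{-1}\}\lambda_{J,h}\le\lambda_J$ for hybrid high-order methods [T]. It covers the Laplace, Steklov and elasticity problems. It requires a stabilisation parameter, and [T] reports a preasymptotic range in which it is nearly zero. With the explicit Laplace constant $\beta=h^2/\pi^2$, it cannot exceed $\pi^2/h^2$ for any degree.

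**The Lehmann–Goerisch method.** This is very accurate, but needs a separating lower bound for a higher exact eigenvalue. Liu and Plum [LP] obtain that bound from a second discretisation and observe optimal rates numerically.

This paper proves the following.

1. **A sharp improvement of (1)** in the full abstract setting of [G] (Theorem 1). It needs no stabilisation, second discretisation, mesh condition or separation hypothesis.
2. **An error estimate with leading constant one** (Theorem 3). It gives the orders stated above and convergence on a fixed mesh as $k\to\infty$ (Theorem 7). The order $2k+4$ exceeds that of the discrete eigenvalue itself by two.
3. **An explicit Korn–Poincaré inequality** on simplices, for every dimension and degree (Theorem 4). It supplies the three-dimensional constants missing in [G]. It also gives uniform $hp$ stability of the Hu–Zhang element in every dimension under displacement boundary conditions. The two-dimensional case is due to [AHP].
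4. **A comparison at equal face unknowns** (Proposition 8). Under local enrichment the bound tends to a value that the Crouzeix–Raviart bound and Tran's bound cannot exceed for any parameter.

As in [G], the algebraic eigenproblem is assumed to be solved exactly. We do not claim to beat the last two approaches on every individual mesh.

## 2. The lower bound

We use the setting of [G]. Let $\Sigma,U$ be Hilbert spaces with the following bounded bilinear forms: an inner product $a$ on $\Sigma$, an inf-sup stable form $b$ on $\Sigma\times U$, and symmetric positive semidefinite forms $c,\ell$ on $U$.

Let $\overline\Sigma$ be the $a$-completion of $\Sigma$. Let $V$ consist of those $v\in U$ for which some $Gv\in\overline\Sigma$ satisfies $a(Gv,\tau)=-b(\tau,v)$ for all $\tau\in\Sigma$. Then $V$ is a Hilbert space with inner product $\mathcal A(u,v)=a(Gu,Gv)+c(u,v)$. We assume that $\ell$ is compact on $V$. The eigenvalues of $\mathcal A(u,\cdot)=\lambda\,\ell(u,\cdot)$ are $0<\lambda_1\le\lambda_2\le\dots$.

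Let $\Sigma_h\times U_h$ be a finite-dimensional inf-sup stable pair, and define $G_h$ and $\mathcal A_h$ analogously. As in [G], assume that a linear projection $P_h:U\to U_h$ satisfies $b(\tau_h,v-P_hv)=0$ for all $\tau_h\in\Sigma_h$. Taking $\tau_h=G_hv_h$ gives
$$a(Gv,G_hv_h)=a(G_hP_hv,G_hv_h)\qquad(v\in V,\ v_h\in U_h). \tag{2}$$

Write $Q=1-P_h$. Let $u_{j,h}$ be an $\mathcal A_h$-orthonormal basis of $U_h$ with $\ell(u_{i,h},u_{j,h})=\mu_j\delta_{ij}$ and $\mu_1\ge\mu_2\ge\dots\ge0$. Thus $\mu_j=1/\lambda_{j,h}$. Put $\mu_j=0$ for $j>\dim U_h$.

Let $s$ be a symmetric form on $\overline\Sigma$ with $0\le s(\tau):=s(\tau,\tau)\le\delta^2\|\tau\|_a^2$, and let $0\le\theta\le\delta^2$. For $u$ in the span of the first $J$ eigenfunctions we assume:

- **(H1)** $\|u\|_\ell^2=\|P_hu\|_\ell^2+\|Qu\|_\ell^2$ and $\|P_hu\|_c\le\|u\|_c$.
- **(H2)** $\|Qu\|_\ell^2\le s(Gu)+\theta\|u\|_c^2$.

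The hypotheses of [G] give these with $s=\delta^2a$ and $\theta=\delta^2$. The gain comes from choosing an $s$ that is small on smooth fluxes.

Choose any $M$ with $J\le M\le\dim U_h$. With indices $J\le i,j\le M$, define
$$\nu=\mu_{M+1},\qquad g=\mu_J-\nu,\qquad \Gamma=\operatorname{diag}(\mu_j-\nu),$$
$$\mathbf S_{ij}=s(G_hu_{i,h},G_hu_{j,h})+\theta\,c(u_{i,h},u_{j,h}),$$
$$\Phi=\nu+\lambda_{\max}\begin{pmatrix}\Gamma&\Gamma^{1/2}\mathbf S^{1/2}\\ \mathbf S^{1/2}\Gamma^{1/2}&\delta^2I\end{pmatrix},\qquad \underline\lambda_J=\frac1\Phi. \tag{3}$$
For $M=J$ this reads $\Phi=\nu+\frac12\big(g+\delta^2+\sqrt{(g-\delta^2)^2+4g\mathbf S}\big)$.

**Theorem 1.** Assume (H1) and (H2).

(a) We have
$$\frac{\lambda_{J,h}}{1+\delta^2\lambda_{J,h}}\le\underline\lambda_J\le\lambda_J .$$
The first inequality is strict if $g>0$ and $\mathbf S<\delta^2I$.

(b) The bound $\underline\lambda_J$ is nondecreasing in $M$.

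(c) If $g>\delta^2$, then $\Phi\le\nu+\lambda_{\max}\big(\Gamma+\frac{g}{g-\delta^2}\mathbf S\big)$.

(d) If $\mathbf S<\delta^2I$, no larger lower bound follows from the hypotheses and the data $\mu_J,\dots,\mu_{M+1},\mathbf S,\delta$.

The proof truncates the discrete spectrum, in the spirit of intermediate problems [BF].

**Lemma 2.** Let $(y_j)_{j\ge J}$ be a finite orthonormal family in a Hilbert space, with nonincreasing weights $\mu_j\ge0$. Let $S$ be self-adjoint with $0\le S\le\delta^2$. Define $\Phi$ by (3) with $\mathbf S_{ij}=\langle Sy_i,y_j\rangle$. Then every unit vector $y$ satisfies
$$\sum_{j\ge J}\mu_j\langle y,y_j\rangle^2+\langle Sy,y\rangle\le\Phi .$$

*Proof.* Put $Y\alpha=\sum_{j=J}^M\alpha_jy_j$ and $Z(\alpha,x)=Y\Gamma^{1/2}\alpha+S^{1/2}x$. By Bessel's inequality the left side is at most $\nu+\|Z^*y\|^2\le\nu+\|Z\|^2$. Since $Y^*SY=\mathbf S$,
$$\|Z(\alpha,x)\|^2\le\alpha^T\Gamma\alpha+2|\mathbf S^{1/2}\Gamma^{1/2}\alpha|\,\|x\|+\delta^2\|x\|^2 .$$
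This is the quadratic form of the matrix in (3) at $(\alpha,\beta)$, where $\beta$ has length $\|x\|$ and the direction of $\mathbf S^{1/2}\Gamma^{1/2}\alpha$. Hence $\|Z\|^2\le\Phi-\nu$. ∎

*Proof of Theorem 1.* **(a)** Choose $u$ in the span of the first $J$ eigenfunctions with $\mathcal A(u,u)=1$ and $\mathcal A_h(P_hu,u_{j,h})=0$ for $j<J$. Then $\|u\|_\ell^2\ge1/\lambda_J$.

Equip $\overline\Sigma\times(U_h/\ker c)\times\mathbb R$ with the squared norm $\|\tau\|_a^2+\|v\|_c^2+t^2$. Let $S$ represent the form $s(\tau)+\theta(\|v\|_c^2+t^2)$. Set
$$y=\Big(Gu,\ P_hu,\ \sqrt{\|u\|_c^2-\|P_hu\|_c^2}\Big),\qquad y_j=(G_hu_{j,h},\,u_{j,h},\,0).$$
Then $\|y\|=1$ and the $y_j$ are orthonormal. By (2), $\langle y,y_j\rangle=\mathcal A_h(P_hu,u_{j,h})$. So (H1), (H2) and Lemma 2 give
$$\frac1{\lambda_J}\le\|P_hu\|_\ell^2+\|Qu\|_\ell^2\le\sum_{j\ge J}\mu_j\langle y,y_j\rangle^2+\langle Sy,y\rangle\le\Phi .$$

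The matrix in (3) equals $Z^TZ$ for $Z=\begin{pmatrix}\Gamma^{1/2}&\mathbf S^{1/2}\\0&(\delta^2I-\mathbf S)^{1/2}\end{pmatrix}$. Let $W$ be the second block column of $Z$, so that $W^TW=\delta^2I$. Passing to $ZZ^T$ gives
$$\Phi=\lambda_{\max}\big(\operatorname{diag}(\nu I+\Gamma,\ \nu I)+WW^T\big). \tag{4}$$
Hence $\Phi\le\mu_J+\delta^2$, which is the first inequality. Equality requires a unit vector that maximises both summands. If $g>0$, this vector has the form $(\alpha,0)$, and then $\alpha^T\mathbf S\alpha=\delta^2$.

**(b)** Apply Lemma 2, with a smaller value of $M$, to (4). Use the standard basis and $S=WW^T$.

**(c)** Put $t=\Phi-\nu\ge g$ and $X=\mathbf S/(t-\delta^2)$. Eliminating the second block in (3) shows that $t$ is an eigenvalue of $\Gamma^{1/2}(I+X)\Gamma^{1/2}$, hence of $(I+X)\Gamma$. So $\Gamma\alpha=t(I+X)^{-1}\alpha$ for some unit vector $\alpha$. Since $(I+X)^{-1}\ge I-X$, we get $t\le\alpha^T(\Gamma+tX)\alpha$. Finally, $t/(t-\delta^2)\le g/(g-\delta^2)$.

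**(d)** First let $J=1$. Take $\Sigma=U=(\mathbb R^M)^3$ and $\Sigma_h=U_h=(\mathbb R^M)^2\times\{0\}$. Let $a$ be Euclidean, $c=0$, and $P_h$ the coordinate projection. For small $t>0$ put $C_t=((\delta^2-t^2)I-\mathbf S)^{1/2}$ and
$$Gu=\big(u_1,\ u_2,\ t^{-1}(u_3-\mathbf S^{1/2}u_1-C_tu_2)\big),\qquad b(\tau,u)=-\tau\cdot Gu,$$
$$\|u\|_\ell^2=u_1^T(\nu I+\Gamma)u_1+\nu|u_2|^2+|u_3|^2,\qquad s(\tau)=|\mathbf S^{1/2}\tau_1+C_t\tau_2+t\tau_3|^2 .$$
Then $s\le\delta^2a$, $s(Gu)=\|Qu\|_\ell^2$, and $G_h$ is the identity on $U_h$. So all hypotheses hold with the prescribed data. By (4),
$$\frac1{\lambda_1}=\max_{|\tau|=1}\big[\tau_1^T(\nu I+\Gamma)\tau_1+\nu|\tau_2|^2+s(\tau)\big]\to\Phi\qquad(t\to0).$$
For $J>1$, add $J-1$ decoupled, exactly resolved modes with sufficiently small eigenvalues. ∎

## 3. Accuracy

In this section assume that $P_h$ is orthogonal for both $c$ and $\ell$, and that (H2) holds on all of $V$ with $\theta=0$. This is so in all applications below.

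Let $L$ and $U_c$ be the Hilbert spaces obtained from $(U,\ell)$ and $(U,c)$ by factoring out null vectors and completing. In $H=\overline\Sigma\times U_c$ put $\iota v=(Gv,v)$ and $\iota_hv_h=(G_hv_h,v_h)$. Define the solution operators $R,R_h:L\to H$ by $Rf=\iota v$ and $R_hf=\iota_hv_h$, where
$$\mathcal A(v,\cdot)=\ell(f,\cdot)\ \text{ on }V,\qquad \mathcal A_h(v_h,\cdot)=\ell(f,\cdot)\ \text{ on }U_h .$$
Let $\lambda=\lambda_J$. With suprema over its eigenfunctions normalised by $\mathcal A(u,u)=1$, set
$$\zeta=\|R-R_h\|+\delta,\qquad e=\sup_u\|(R-R_h)(\lambda u)\|,$$
$$\omega^2=\sup_u\big[s(Gu)-\|Qu\|_\ell^2+\delta^2s(Gu)\big].$$
Thus $e$ is the energy error of the mixed method, and $\omega$ measures the slack in (H2).

**Theorem 3.** Let $M$ be at least the last index of the eigenvalue $\lambda$. There are $C,\zeta_0>0$, depending only on $J$ and the exact spectrum, such that $\zeta\le\zeta_0$ implies
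$$0\le\lambda/\underline\lambda_J-1\le\big((1+C\zeta)\,e+C\omega\big)^2 .$$

*Proof.* By Theorem 1(b) we may assume that $\lambda$ has exactly the indices $J_0,\dots,M$. Put $\mu=1/\lambda$, $T=RR^*$ and $T_h=R_hR_h^*$. Their nonzero eigenvalues are the $1/\lambda_j$ and the $\mu_j$, and $\|T-T_h\|\le C\zeta$.

Let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{\iota_hu_{j,h}:J_0\le j\le M\}$. For small $\zeta$, Weyl's inequality shows that $g\ge1/C$ and that $T_h-\mu$ has an inverse of norm at most $C$ on $\ker\Pi$.

Let $u$ be a normalised eigenfunction and $y=\iota u$. By (2), $R_h^*\iota v=P_hv$ for $v\in V$. Since $R_hP_h=R_h$, the residual $r=(T_h-\mu)y$ equals $(R_h-R)u$. Therefore
$$\|r\|\le\mu e,\qquad \langle r,\iota v\rangle=-\ell(Qu,Qv)\quad(v\in V).$$
By (H2), the component of $r$ in $\iota V$ has norm at most $\delta\,s(Gu)^{1/2}\le\omega$. Hence $\|Tr\|\le C\omega$ and $\|T_hr\|\le C(\omega+\zeta e)$.

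Write $w=\Pi y$ and $z=y-w$. From $(T_h-\mu)z=(1-\Pi)r$ we obtain $\|z\|\le Ce$ and $\|T_hz\|\le C\|T_hr\|$. The identity $\mu z=T_hz-(1-\Pi)r$ then also gives $\|z\|\le(1+C\zeta)e+C\omega$. Consequently
$$\langle(T_h-\mu)w,w\rangle=\langle r,y\rangle-\langle r,z\rangle\le-\|Qu\|_\ell^2+(1+C\zeta)\mu e^2+Ce\omega. \tag{5}$$
Let $S$ represent $s$ on $H$. Then
$$\langle Sw,w\rangle\le\big(s(Gu)^{1/2}+\delta\|z\|\big)^2\le s(Gu)+Ce\omega+C\delta^2e^2 .$$
Since $g/(g-\delta^2)\le1+C\delta^2$, these estimates combine to
$$\Big\langle\Big(T_h+\frac g{g-\delta^2}S-\mu\Big)w,w\Big\rangle\le(1+C\zeta)\mu e^2+Ce\omega+C\omega^2 .$$

Moreover $\|w\|^2\ge1-Ce^2\ge1-C\zeta$. So $\Pi\iota$ is injective on the eigenspace, and by dimension it maps onto the range of $\Pi$. Theorem 1(c) now gives $\Phi-\mu\le\mu((1+C\zeta)e+C\omega)^2$. ∎

For a simple eigenvalue, the identity in (5) shows that $1/\lambda-1/\lambda_{J,h}=\|Qu\|_\ell^2+O(e^2)$. If (H2) is nearly an equality, the post-processing cancels the first term. We now construct such a form $s$.

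## 4. Explicit constants on simplices

Let $K\subset\mathbb R^n$ be a simplex with vertices $z_0,\dots,z_n$, centroid $\bar z$, diameter $h_K$ and barycentric coordinates $x_0,\dots,x_n$. Let
$$\rho_K^2=\lambda_{\min}\Big(\sum_i(z_i-\bar z)(z_i-\bar z)^T\Big).$$
Let $\Pi_k$ be the $L^2(K)$ projection onto the polynomials $P_k$. We treat the *scalar case* $D=\nabla$ and the *elastic case* $D=\varepsilon$, the symmetric gradient of a vector field. Put $d_{K,k}(v)=\min_{p\in P_k}\|D(v-p)\|_K$.

**Theorem 4.** Every $v\in H^1(K)$ satisfies $\|v-\Pi_kv\|_K\le\delta_{K,k}\,d_{K,k}(v)$, where
$$\delta_{K,k}^2=\frac{h_K^2}{4(k+1)(k+n+1)}\quad(\text{scalar},\ k\ge0),\qquad \delta_{K,k}^2=\frac{h_K^4}{4k\rho_K^2}\quad(\text{elastic},\ k\ge1).$$
In the elastic case also
$$\min_{r\text{ rigid motion}}\|v-r\|_K\le\frac{h_K^2}{2\rho_K}\|\varepsilon(v)\|_K. \tag{6}$$

The squared constant in (6) is $h_K^2/2$ for a regular simplex of any dimension. For a right isosceles triangle it is $1.5\,h_K^2$, compared with about $5.43\,h_K^2$ in [G]. The elastic decay $k^{-1/2}$ is not optimal, but it is explicit.

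The scalar case rests on the classical Legendre operator of the simplex; see [BS]. For the elastic case we build an analogous operator from the Hu–Zhang bubbles [HZ, H].

### The weighted operator

Put $t_{ij}=z_i-z_j$. For a vector or symmetric matrix $\xi$, respectively, define
$$B\xi=\sum_{i<j}x_ix_j(t_{ij}\cdot\xi)\,t_{ij},\qquad B\xi=\sum_{i<j}x_ix_j(t_{ij}^T\xi t_{ij})\,t_{ij}t_{ij}^T .$$
The map $B$ is symmetric and positive definite inside $K$. Write $(\xi,\chi)_B=(B\xi,\chi)_K$.

In the scalar case, $\xi\cdot B\xi$ is the variance of the numbers $\xi\cdot z_i$ with probabilities $x_i$. These numbers lie in an interval of length $h_K|\xi|$, so $B\le\beta_K:=h_K^2/4$. In the elastic case, use $(t_{ij}^T\xi t_{ij})^2\le h_K^2|\xi t_{ij}|^2$ and apply the scalar bound row by row. This gives $B\le\beta_K:=h_K^4/4$.

Each field $x_ix_jt_{ij}$ has zero normal trace on $\partial K$. So $\mathcal L=-\operatorname{div}BD$ satisfies
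$$(Dv,Dp)_B=(v,\mathcal Lp)_K\qquad(v\in H^1(K),\ p\text{ polynomial}). \tag{7}$$
The operator $\mathcal L$ is symmetric and preserves each $P_m$. It therefore preserves $\mathcal V_m=P_m\cap P_{m-1}^\perp$.

**Lemma 5.** For $m\ge1$ and $p\in\mathcal V_m$ we have $\|Dp\|_B^2\ge\kappa_m\|p\|_K^2$, where
$$\kappa_m=m(m+n)\quad(\text{scalar}),\qquad\kappa_m=(m-1)\rho_K^2\quad(\text{elastic}).$$
If $p\in\mathcal V_1$ is a vector field whose Jacobian is symmetric, then $\|\varepsilon(p)\|_B^2\ge2\rho_K^2\|p\|_K^2$.

*Proof.* **Step 1: an algebraic model of $\mathcal V_m$.** Treat $x_0,\dots,x_n$ as independent variables. Give polynomials the inner product $\langle x^\alpha,x^\beta\rangle=(\alpha!)^2\delta_{\alpha\beta}$, with norm $|\cdot|$. Put $N_i=x_i\partial_i$, $\Delta_i=\partial_ix_i\partial_i$ and $\Delta=\sum_i\Delta_i$. Checking on monomials gives
$$x_i^*=\Delta_i,\qquad x_i\Delta_i=N_i^2,\qquad\Delta_jx_i-x_i\Delta_j=\delta_{ij}(2N_i+1). \tag{8}$$
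Let $\mathcal H_m$ be the kernel of $\Delta$ on homogeneous polynomials of degree $m$.

Let $l_\alpha$ be the products of monic Laguerre polynomials. They are orthogonal on $\mathbb R_+^{n+1}$ for the weight $e^{-\sum x_i}$, with squared norms $(\alpha!)^2$. They are eigenfunctions of $\sum_iN_i-\Delta$ with eigenvalues $|\alpha|$.

Any $p=\sum p_\alpha x^\alpha\in\mathcal H_m$ is an eigenfunction with eigenvalue $m$. Comparing leading terms gives $p=\sum p_\alpha l_\alpha$. Hence, for homogeneous $q$, the integral $\int pq\,e^{-\sum x_i}$ vanishes if $\deg q<m$ and equals $\langle p,q\rangle$ if $\deg q=m$.

Integrate out the radial variable $\sum x_i$. It follows that restriction to $K$ maps $\mathcal H_m$ injectively into the scalar space $\mathcal V_m$, and that
$$(p,q)_K=c_m\langle p,q\rangle\qquad(p\in\mathcal H_m,\ q\text{ homogeneous of degree }m)$$
for some $c_m>0$. The restriction is onto because $\dim\mathcal H_m\ge\dim P_m-\dim P_{m-1}$.

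**Step 2: the scalar case.** We have $t_{ij}\cdot\nabla=\partial_i-\partial_j$. Define, for all $i,j$,
$$L_{ij}=2N_iN_j+N_i+N_j-x_i\Delta_j-x_j\Delta_i .$$
For $i\ne j$ this equals $-(\partial_i-\partial_j)x_ix_j(\partial_i-\partial_j)$, while $L_{ii}=2N_i$. For $p\in\mathcal H_m$ we therefore have
$$\int_Kx_ix_j(t_{ij}\cdot\nabla p)^2=c_m\langle L_{ij}p,p\rangle\qquad(i\ne j),$$
$$\sum_j\langle L_{ij}p,p\rangle=(2m+n+1)\langle N_ip,p\rangle+m|p|^2. \tag{9}$$
Summing over $i$ and removing the diagonal terms gives $\sum_{i<j}\langle L_{ij}p,p\rangle=m(m+n)|p|^2$.

**Step 3: the elastic case.** Let $p_i\in\mathcal H_m$ represent $p\cdot(z_i-\bar z)$. Then $\sum_ip_i=0$ and $t_{ij}^T\varepsilon(p)t_{ij}=t_{ij}\cdot\nabla(p_i-p_j)$. Put
$$W=\sum_i|p_i|^2,\qquad q=\sum_i\langle N_ip_i,p_i\rangle\ge0,\qquad E=c_m^{-1}\|\varepsilon(p)\|_B^2 .$$
By the definition of $\rho_K$, we have $c_mW\ge\rho_K^2\|p\|_K^2$. Also
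$$E=\sum_{i,j}\langle L_{ij}p_i,p_i\rangle-\sum_{i,j}\langle L_{ij}p_i,p_j\rangle .$$
By (9), the first sum is $(2m+n+1)q+mW$. Since $\sum_ip_i=0$, the second sum is
$$2\Big|\sum_iN_ip_i\Big|^2-\Big|\sum_i\Delta_ip_i\Big|^2-\sum_{i,j}\langle\Delta_jp_i,\Delta_ip_j\rangle .$$
By (8), $\sum_{i,j}\langle\Delta_jp_i,\Delta_ip_j\rangle=|\sum_ix_ip_i|^2-2q-W$. This yields the identity
$$E=(m-1)W+(n-1)q+2\Big(mq-\Big|\sum_iN_ip_i\Big|^2\Big)+\Big|\sum_i\Delta_ip_i\Big|^2+\Big|\sum_ix_ip_i\Big|^2 .$$
The bracket is nonnegative. Indeed, for each monomial $x^\alpha$ of degree $m$, Cauchy–Schwarz gives $(\sum_i\alpha_ip_{i,\alpha})^2\le m\sum_i\alpha_ip_{i,\alpha}^2$. Hence $E\ge(m-1)W$.

If $m=1$ and the Jacobian is symmetric, then $p_i=\sum_jw_{ij}x_j$ with $w_{ij}=w_{ji}$. In that case $E\ge|\sum_ix_ip_i|^2=4\sum_iw_{ii}^2+2\sum_{i\ne j}w_{ij}^2\ge2W$. ∎

*Proof of Theorem 4.* Let $v^{(m)}$ be the $L^2$ component of $v$ in $\mathcal V_m$. By (7), the spaces $D\mathcal V_m$ are mutually $B$-orthogonal, and $Dv^{(m)}$ is the $B$-projection of $Dv$ onto $D\mathcal V_m$. Lemma 5 and Bessel's inequality give
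$$\kappa_{k+1}\|v-\Pi_kv\|_K^2\le\sum_{m>k}\|Dv^{(m)}\|_B^2\le\min_{p\in P_k}\|D(v-p)\|_B^2. \tag{10}$$
The first claim follows because $\delta_{K,k}^2=\beta_K/\kappa_{k+1}$.

For (6), subtract a rigid motion so that $v^{(0)}=0$ and $v^{(1)}$ has symmetric Jacobian. Then $\rho_K^2\|v^{(m)}\|_K^2\le\|Dv^{(m)}\|_B^2$ for all $m$, and we sum. ∎

### A nearly exact majorant

For a field $\xi\in L^2(K)$, let $r_K\xi\in\mathcal V_{k+1}$ minimise $\|\xi-Dr\|_B$. This is a weighted variant of Stenberg's local reconstruction [S]. Define the computable quadratic form
$$s_K(\xi)=\|r_K\xi\|_K^2+\kappa_{k+2}^{-1}\min_{p\in P_{k+1}}\|\xi-Dp\|_B^2 .$$
Lemma 5 and the orthogonality of $DP_k$ and $D\mathcal V_{k+1}$ give
$$s_K(\xi)\le\kappa_{k+1}^{-1}\min_{p\in P_k}\|\xi-Dp\|_B^2\le\delta_{K,k}^2\min_{p\in P_k}\|\xi-Dp\|_K^2. \tag{11}$$
Since $r_KDv=v^{(k+1)}$, inequality (10) at degree $k+1$ gives
$$0\le s_K(Dv)-\|v-\Pi_kv\|_K^2\le\delta_{K,k+1}^2\,d_{K,k+1}(v)^2. \tag{12}$$

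### A right inverse of the divergence

**Lemma 6.** Let $f\in P_k$ be orthogonal to $P_j$, with $j\ge1$ in the elastic case. Then $f=-\operatorname{div}\tau$ for some $\tau\in BDP_k$ with zero normal trace and $\|\tau\|_K\le\delta_{K,j}\|f\|_K$. In the elastic case the bound with $j=1$ requires only orthogonality to rigid motions. In the scalar case $\tau$ lies in the Raviart–Thomas space $RT_k$.

*Proof.* The kernel of $\mathcal L$ on $P_k$ is $\ker D$, so $f=\mathcal L\phi$ for some $\phi\in P_k$. By (10),
$$\|D\phi\|_B^2=(f,\phi)_K\le\kappa_{j+1}^{-1/2}\|f\|_K\|D\phi\|_B .$$
In the rigid-motion case use the proof of (6) instead. Take $\tau=BD\phi$, for which $\|\tau\|_K^2\le\beta_K\|D\phi\|_B^2$. In the scalar case $B(z)=\sum_ix_iz_iz_i^T-zz^T$, so $\tau\in P_k^n+zP_k=RT_k$. ∎

## 5. Applications

### Diffusion and elasticity

Let $\mathcal T$ be a conforming simplicial mesh of a bounded Lipschitz polytope $\Omega\subset\mathbb R^n$. Consider
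$$-\operatorname{div}(A\,Du)=\lambda u,$$
with homogeneous Dirichlet conditions on a boundary part of positive measure and Neumann conditions on the rest. The coefficient $A$ is symmetric, bounded and uniformly positive definite, and $\alpha_K$ is its essential lower bound on $K$. For isotropic elasticity $\alpha_K$ is twice the shear modulus, independently of the other nonnegative Lamé parameter.

Take $a=(A^{-1}\cdot,\cdot)$, $b=(\operatorname{div}\cdot,\cdot)$, $\ell=(\cdot,\cdot)$ and $c=0$. Then $Gu=A\,Du=:\sigma$. Let $U_h=P_k(\mathcal T)$, and let $\Sigma_h$ be any conforming flux space with $\operatorname{div}\Sigma_h=U_h$. By (11) and (12), Theorems 1 and 3 apply with $P_h=\Pi_k$ and
$$s(\tau)=\sum_Ks_K(A^{-1}\tau),\qquad\delta^2=\max_K\frac{\delta_{K,k}^2}{\alpha_K}. \tag{13}$$
**This is a fully explicit guaranteed bound for every dimension, mesh and degree.** The same inequalities give
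$$\omega^2\le\sup_u\sum_K\delta_{K,k}^2\big(d_{K,k+1}(u)^2+\delta^2d_{K,k}(u)^2\big). \tag{14}$$

On other cell shapes, or where a smaller Poincaré or Korn–Poincaré constant $C_K$ is known, one may instead take $s_K(\xi)=C_K^2\min_{p\in U_h|_K}\|\xi-Dp\|_K^2$. This retains exactly the constant $\delta$ of [G].

For the convergence statements, assume Dirichlet conditions on all of $\partial\Omega$ and shape-regular meshes. Let $\Sigma_h$ be $RT_k$ or $BDM_{k+1}$ in the scalar case. In the elastic case let $k\ge n$ and take the Hu–Zhang space [HZ, H]. It is the sum of the continuous symmetric piecewise $P_{k+1}$ fields and the element bubbles $x_ix_jP_{k-1}\,t_{ij}t_{ij}^T$. All three spaces contain the fields of Lemma 6.

**Theorem 7.** Let $M$ be as in Theorem 3.

(a) The three pairs are inf-sup stable uniformly in $h$ and $k$.

(b) Let $h\to0$ with $k$ fixed, or $k\to\infty$ on a fixed mesh. Then $\underline\lambda_J\to\lambda_J$ without any regularity assumption. Eventually
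$$\lambda_J-\underline\lambda_J\le C\sup_u\Big[\min_{\tau\in\Sigma_h}\|\sigma-\tau\|_{H(\operatorname{div})}^2+\sum_K\delta_{K,k}^2\,d_{K,k}(u)^2\Big],$$
with $C$ independent of $h$ and $k$.

(c) Fix $k$. Put $t=k+1$ for $RT_k$ and $t=k+2$ for the other two spaces. If the eigenfunctions of $\lambda_J$ satisfy $u\in H^{k+2}$ and $\sigma\in H^t$, then
$$0\le\lambda_J-\underline\lambda_J=O(h^{2t}).$$

*Proof.* **Interpolation.** For fixed $k$ there is an operator $I_h:H^1\to\Sigma_h$ with
$$\operatorname{div}I_h=\Pi_k\operatorname{div},\qquad\|\tau-I_h\tau\|\le Ch^m\|\tau\|_{H^m}\quad(1\le m\le t). \tag{15}$$
For $RT$ and $BDM$ this is the canonical interpolant [BBF].

For Hu–Zhang we follow the two-step construction of [H]. Start with the Scott–Zhang interpolant of degree $k+1$. Add continuous face bubbles of degree $n+1$ to match the $P_1$ moments of $\tau$ on every face. By scaling, the result $I_h^0\tau$ retains the usual local $L^2$ and $H^1$ error bounds. On each element, $\Pi_k\operatorname{div}(\tau-I_h^0\tau)$ is orthogonal to rigid motions. Correcting this defect by Lemma 6 gives (15), since $\delta_{K,1}\le Ch_K$.

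**(a)** There is a bounded right inverse $\mathcal B:L^2\to H^1$ of $-\operatorname{div}$. To obtain it, extend $f$ by zero to a ball, solve the Dirichlet problem $-\operatorname{div}Dw=f$ there, and restrict $Dw$ to $\Omega$.

Let $k_0$ be the lowest admissible degree. For $f\in U_h$, lift $\Pi_{k_0}f$ by $I_h\mathcal B$ at degree $k_0$, and lift $f-\Pi_{k_0}f$ by Lemma 6. Both bounds are independent of $h$ and $k$.

**(b)** In both limits $\delta\to0$. The spaces are asymptotically dense, because polynomial fields are dense in $H(\operatorname{div},\Omega)$, also under the symmetry constraint. By (a) and Brezzi's theory [BBF], $R_hf\to Rf$ for every $f$.

Since $R$ is compact, $\|R-R_h\|\to0$ follows once we show that $f_h\rightharpoonup0$ implies $R_hf_h\to0$. The field $R_hf$ has minimal $a$-norm among all $\tau\in\Sigma_h$ with $-\operatorname{div}\tau=\Pi_kf$. For $h\to0$, (15) and Rellich's theorem therefore give
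$$\|R_hf_h\|\le C\|\mathcal Bf_h\|_{L^2}+Ch\|f_h\|\to0 .$$
On a fixed mesh, (a) and Lemma 6 give, for $1\le j\le k$,
$$\|R_hf_h\|\le C\|\Pi_jf_h\|+C\max_K\delta_{K,j}\,\|f_h\| .$$
Let $k\to\infty$ and then $j\to\infty$. Thus $\zeta\to0$ in both cases.

Both $Rf$ and $R_hf$ are $a$-orthogonal to the divergence-free fields in $\Sigma_h$. Hence
$$e=\sup_u\min\{\|\sigma-\tau\|_a:\tau\in\Sigma_h,\ \operatorname{div}\tau=\Pi_k\operatorname{div}\sigma\}. \tag{16}$$
By (a), this is bounded by a multiple of the best $H(\operatorname{div})$ error. Theorem 3 and (14) prove (b).

**(c)** Equations (15) and (16) give $e=O(h^t)$, and (14) gives $\omega=O(h^{k+2})$. Apply Theorem 3. ∎

**Example.** Consider $-u''=\lambda u$ on $(0,1)$ with Dirichlet conditions and $k=0$ on a uniform mesh. Here
$$\mu_j=\frac{h^2(2+\cos j\pi h)}{6(1-\cos j\pi h)},\qquad\delta^2=\frac{h^2}8,\qquad s(\tau)=\frac{h^2}{12}\|\Pi_0\tau\|^2+\frac{h^2}{60}\|\tau-\Pi_0\tau\|^2 .$$
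For $h=1/8$ and $J=M=1$ these formulas give:

| Bound (1), $\delta=h/\pi$ | New bound (3) | $\lambda_1=\pi^2$ | $\lambda_{1,h}$ |
|---|---|---|---|
| 9.8413… | 9.8688… | 9.8696… | 9.9970… |

### Comparison at equal face unknowns

Consider the Dirichlet Laplacian, and fix the mesh and a face degree $j$. Let $\widehat V\supset H_0^1(\Omega)$ consist of the piecewise $H^1$ functions whose jumps and boundary values are orthogonal to $P_j$ on each face. Let $\widehat\lambda_J\le\lambda_J$ be the $J$th eigenvalue of the piecewise Dirichlet form on $\widehat V$.

**Proposition 8.** Tran's bound with face degree $j$ is at most $\widehat\lambda_J$ for every stabilisation parameter. For $j=0$, so is the Crouzeix–Raviart bound of [CG, L1]. In contrast, take
$$\Sigma_h=\{\tau\in RT_k:\ \tau\cdot\mathbf n\in P_j\text{ on every face}\}.$$
Then the bound given by (3) and (13) tends to $\widehat\lambda_J$ as $k\to\infty$.

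*Proof.* The interpolation operators of those two methods use only cell moments and face moments of degree at most $j$, so they are defined on $\widehat V$. The orthogonality relations and estimates behind their bounds (conditions (A)–(C) in [T]) are elementwise and hold on $\widehat V$. Their proofs therefore bound $\widehat\lambda_J$ from below.

Now take $\Sigma=RT_j+\bigoplus_KH_0(\operatorname{div},K)$ in Section 2. Integration by parts gives $V=\widehat V$. The spaces $\Sigma_h$ are asymptotically dense in $\Sigma$, because polynomial bubbles are dense in $H_0(\operatorname{div},K)$. They also contain $RT_0$ and the fields of Lemma 6. The fixed-mesh proof of Theorem 7(a) and (b) applies unchanged. ∎

### The Steklov problem

Consider $-\Delta u+u=0$ with $\partial_{\mathbf n}u=\lambda u$ on $\partial\Omega$. Use the mixed formulation of [G, §7] with $RT_k$. Here $\|Qv\|_\ell$ is the $L^2(\partial\Omega)$ distance of $v$ from the facewise polynomials of degree $k$.

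Let $F$ be a boundary face of $K$ with opposite vertex $z_F$, and put $w=v-\Pi_kv$. The divergence theorem and $w\perp P_k$ give, for every $p\in P_k$,
$$\|w\|_F^2=\frac{|F|}{|K|}\Big(\|w\|_K^2+\frac2n\big(w,(z-z_F)\cdot\nabla(v-p)\big)_K\Big).$$
By Theorem 4, (H2) holds with $\theta=0$, $\delta^2=\max_K\gamma_K$ and
$$s(\tau)=\sum_K\gamma_K\min_{p\in P_k}\|\tau-\nabla p\|_K^2,\qquad\gamma_K=\frac{|\partial K\cap\partial\Omega|}{|K|}\Big(\delta_{K,k}^2+\frac2nh_K\delta_{K,k}\Big).$$

Suppose the eigenfunctions lie in $H^{k+2}$. Only boundary cells contribute to $s$, and $\gamma_K=O(h)$. On a boundary strip of width $h$ we have $\|f\|_{L^2}^2\le Ch\|f\|_{H^1(\Omega)}^2$. Applying this to the derivatives of $u$ of order $k+1$ gives $\omega^2=O(h^{2k+2})$.

The flux error of the source problem is $H(\operatorname{div})$-orthogonal to $RT_k\cap H_0(\operatorname{div})$. So $\|(R-R_h)f\|$ is at most the $H(\operatorname{div})$ error of the canonical interpolant. This gives $e=O(h^{k+1})$. With the $H^{3/2}$ regularity for $L^2$ Neumann data [JK], it also gives $\zeta\to0$.

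Theorem 3 therefore yields
$$0\le\lambda_J-\underline\lambda_J=O(h^{2k+2}),$$
whereas (1) has order $h$ for this problem at every degree.
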